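# Randomly reinforced urns with barriers and equal means: interior limits, densities, and a central limit theorem in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Crimaldi, Pratelli and Rigo proved a strong law and a conditional central limit theorem for a two-colour urn with random barriers, in which both colours receive the same bounded reinforcement. They conjectured that equal means suffice. We prove this for any number of colours, with unbounded reinforcements whose laws may depend on the past. Bounded second moments force the limit to lie strictly inside the barriers, and no moment of order $p<2$ does. When the laws do not depend on the past, the limit has a density and the conditional central limit theorem holds in total variation. For i.i.d. reinforcements with finite third moments, we obtain a Gaussian approximation with total variation error $O(n^{-1/2})$.

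## 1. Introduction

An urn contains black and red balls. Let $Z_n$ be the proportion of black balls at time $n$, and let $0\le L<U\le1$ be random barriers. At time $n$ a ball is drawn and replaced. If it is black and $Z_{n-1}<U$, then $B_n\ge 0$ black balls are added. If it is red and $Z_{n-1}>L$, then $R_n\ge 0$ red balls are added. The pair $(B_n,R_n)$ is independent of the barriers, the past and the current draw. Let $\mathcal G_n$ be the history up to time $n$, including the barriers.

### Previous results

The model, with constant barriers, is due to Aletti, Ghiglietti and Paganoni [1]. For equal means, the best results we know are the following.

* Berti, Crimaldi, Pratelli and Rigo [5] assume that $R_n=B_n$, that these variables are uniformly bounded, and that $\liminf EB_n>0$. They prove $Z_n\to Z_\infty$ a.s. When $EB_n$ and $EB_n^2$ converge, they also prove that $L<Z_\infty<U$, that $Z_\infty$ has no atoms, and that the law of $\sqrt n(Z_n-Z_\infty)$ given $\mathcal G_n$ a.s. converges weakly to a Gaussian law. In Section 4 of the arXiv version they conjecture that $R_n=B_n$ can be weakened to $ER_n=EB_n$. They also propose extensions to several colours, to unbounded or dependent reinforcements, and to the joint law with the empirical frequencies.
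* Aletti, Ghiglietti and Vidyashankar [2] allow two different i.i.d. sequences with values in some $[a,b]\subset(0,\infty)$, and adaptive barriers converging to constants. They prove convergence and exclude atoms in the open interval $(L,U)$. They do not exclude atoms at the barriers, and their central limit theorems are restricted to the event $\{L<Z_\infty<U\}$.
* Without barriers, the conditional central limit theorem is due to Crimaldi [7] and to Aletti, May and Secchi [3]. Multicolour and joint versions are in [4]. Zhang [12] proves it for two colours and i.i.d. reinforcements with $2+\varepsilon$ moments. Zhang, Hu, Cheung and Chan [13] treat convergence for i.i.d. reinforcements under an $x\log x$ condition. Absolute continuity of the limit is known for i.i.d. integer-valued reinforcements; see [13] and [12, Section 4].

### New results

For two colours, our results include the following.

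**Theorem A.** *Suppose that $EB_n=ER_n$, $\liminf EB_n>0$ and $\sup_nE(B_n^2+R_n^2)<\infty$. Then $Z_n\to Z_\infty$ and $L<Z_\infty<U$ a.s., and $Z_\infty$ has a density.*

*Suppose also that $(B_n^2+R_n^2)$ is uniformly integrable and that $EB_n\to m$, $EB_n^2\to q_B$, $ER_n^2\to q_R$. Then*
$$\sup_{E\text{ Borel}}\Big|P\big(\sqrt n(Z_n-Z_\infty)\in E\mid\mathcal G_n\big)-\mathcal N(0,\sigma^2)(E)\Big|\longrightarrow0\quad\text{a.s.},$$
*where $\sigma^2=Z_\infty(1-Z_\infty)\{(1-Z_\infty)q_B+Z_\infty q_R\}/m^2$.*

This proves the conjecture of [5], with the variance adjusted to allow $q_B\ne q_R$. The conclusions are stronger than those of [5] even when $R_n=B_n$ is bounded. To our knowledge, the total variation convergence and the existence of a density in this generality are new even without barriers. Theorem A is a special case of Theorems 1–4 below.

## 2. The general model and the main theorems

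Let $(\mathcal G_n)_{n\ge0}$ be a filtration, and write $P_n,E_n$ for conditioning on $\mathcal G_n$. There are $d\ge2$ colours, and the initial composition $Y_0\in(0,\infty)^d$ is fixed. The barriers $U_1,\dots,U_d\in(0,1]$ are $\mathcal G_0$-measurable and satisfy $\sum_jU_j>1$. Put
$$S_n=\sum_jY_{n,j},\qquad Z_n=Y_n/S_n,\qquad I_{n,j}=\mathbf 1\{Z_{n,j}<U_j\}.$$
Colour $j$ is *blocked* at time $n$ if $I_{n,j}=0$. At least one colour is always unblocked. Time $n$ is *free* if no colour is blocked.

The draw $X_{n+1}\in\{e_1,\dots,e_d\}$ and the reinforcement $A_{n+1}\ge0$ are $\mathcal G_{n+1}$-measurable, and
$$P_n(X_{n+1}=e_j,\ A_{n+1}\in dx)=Z_{n,j}\,\mu_{n,j}(dx),\qquad Y_{n+1,j}=Y_{n,j}+I_{n,j}X_{n+1,j}A_{n+1}.$$
Here $\mu_{n,j}$ is a $\mathcal G_n$-measurable probability measure on $[0,\infty)$. **Throughout, the means are equal:**
$$\int x\,\mu_{n,j}(dx)=m_n\ \text{ for all }j,\qquad \liminf_n m_n>0\quad\text{a.s.}$$
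The urn of Section 1 is the case $d=2$, $(U_1,U_2)=(U,1-L)$, with $\mu_{n,1},\mu_{n,2}$ the laws of $B_{n+1},R_{n+1}$.

We use three moment conditions. The inequalities are required a.s., for all $n$ and $j$.

* **(M1)** There is a nonrandom nonincreasing $f:(0,\infty)\to(0,\infty)$ with $\int_1^\infty f<\infty$ such that $\int\min\{x/y,\,x^2/y^2\}\,\mu_{n,j}(dx)\le f(y)$ for all $y>0$.
* **(M2)** There is a constant $\kappa$ such that $q_{n,j}:=\int x^2\mu_{n,j}(dx)\le\kappa$.
* **(M3)** There is a nonrandom $\eta$, with $\eta(a)\to0$ as $a\to\infty$, such that $\int_{x>a}x^2\mu_{n,j}(dx)\le\eta(a)$. Moreover $m_n\to m$ and $q_{n,j}\to q_j$ a.s., where the limits may be random.

Clearly (M3) implies (M2). A uniform bound on a moment of order $p>1$ implies (M1). If the laws are nonrandom and do not depend on $n$, then (M1) says exactly that they have finite $x\log^+x$ moments, and (M3) that they have finite variances.

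**Theorem 1.** *Under (M1), $Z_n\to Z_\infty$ a.s., and $0<Z_{\infty,j}\le U_j$ a.s. for all $j$.*

**Theorem 2.** *Under (M2), $Z_{\infty,j}<U_j$ a.s. for all $j$. In particular, a.s. all large times are free. Each $Z_{\infty,j}$ has a non-atomic law.*

Under (M3), define
$$\Sigma(z)=\sum_j\frac{q_j}{m^2}\,z_j(e_j-z)(e_j-z)^{\mathsf T},\qquad \Gamma(z)=\sum_j\Big(\frac{q_j}{m^2}-1\Big)z_j(e_j-z)(e_j-z)^{\mathsf T}.$$
Let $H=\{x\in\mathbb R^d:\sum_jx_j=0\}$. Since $q_j\ge m^2$, for $z$ in the simplex we have
$$t^{\mathsf T}\Sigma(z)t\ge\sum_jz_j(t_j-t\cdot z)^2\ge(\min_jz_j)\,|t|^2\qquad(t\in H).\tag{1}$$
Put
$$D_n=\sqrt n\,(Z_n-Z_\infty),\qquad C_n=\sqrt n\Big(\frac1n\sum_{k=1}^nX_k-Z_n\Big).$$

**Theorem 3.** *Under (M3), almost surely $P_n(D_n\in\cdot)\to\mathcal N(0,\Sigma(Z_\infty))$ weakly. Moreover,*
$$(C_n,D_n)\to\mathcal N(0,\Gamma(Z_\infty))\otimes\mathcal N(0,\Sigma(Z_\infty))\quad\text{stably}.$$

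Let $\nu_n$ be a regular conditional law of $Z_\infty$ given $\mathcal G_n$. Let $\|\cdot\|$ be the total variation norm, which for densities is the $L^1$ norm.

**Theorem 4.** *Suppose the laws $\mu_{n,j}$ are nonrandom.*

*(a) Under (M2), each $\nu_n$ is a.s. absolutely continuous with respect to Lebesgue measure on the simplex. In particular, $Z_\infty$ has a density.*

*(b) Under (M3), $\|P_n(D_n\in\cdot)-\mathcal N(0,\Sigma(Z_\infty))\|\to0$ a.s.*

**Theorem 5.** *Suppose that $m_n\equiv m$ and $q_{n,j}\equiv q_j$ are constants, and that $\int x^{2+\alpha}\mu_{n,j}(dx)$ is bounded by a constant for some $\alpha\in(0,1]$. The laws may otherwise depend on the past. Then*
$$\big\|\nu_n-\mathcal N\big(Z_n,\ m\Sigma(Z_n)/S_n\big)\big\|=O(n^{-\alpha/2})\quad\text{a.s.}$$

The last theorem shows that the exponent $2$ in Theorems 2 and 4(a) is sharp. It also shows that (M1) cannot be replaced by a uniform bound on $x\log x$ moments.

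**Theorem 6.** *Let $d=2$ and $U_1=U_2=3/4$. There are urns with nonrandom laws and $m_n\equiv1$ of each of the following kinds.*

*(a) For any given $p\in(1,2)$: $\sup_{n,j}\int x^p\mu_{n,j}(dx)<\infty$ and $P(Z_{\infty,2}=3/4)>0$.*

*(b) $\sup_{n,j}\int x\log(1+x)\,\mu_{n,j}(dx)<\infty$, and $Z_n$ fails to converge with positive probability.*

### Standard tools

Besides the basic martingale convergence theorems and the inequalities of Doob and Azuma, we use three facts.

* **(F1)** [6] If $\xi_n$ are uniformly bounded and converge a.s. to a $\mathcal G_\infty$-measurable $\xi$, then $E_n\xi_n\to\xi$ a.s.
* **(F2)** Burkholder's inequality [10, Theorem 2.10]: an $L^2$-bounded martingale with differences $\xi_k$ satisfies $E|\sum\xi_k|^{3/2}\ge c\,E(\sum\xi_k^2)^{3/4}$, with $c>0$ universal. The same holds conditionally on the initial $\sigma$-field.
* **(F3)** [10, Corollary 3.1], with the Cramér–Wold device: let $\varepsilon_k$ be square-integrable martingale differences in $\mathbb R^d$. Suppose that, in probability, $n^{-1}\sum_{k<n}E_k\varepsilon_{k+1}\varepsilon_{k+1}^{\mathsf T}\to\Gamma$ and $n^{-1}\sum_{k<n}E_k(|\varepsilon_{k+1}|^2;|\varepsilon_{k+1}|>a\sqrt n)\to0$ for each $a>0$. Then $n^{-1/2}\sum_{k\le n}\varepsilon_k\to\mathcal N(0,\Gamma)$ stably.

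The letters $c,C$ denote positive nonrandom constants that may change from line to line. They may depend on fixed parameters, such as the localization level $r$, but not on time.

## 3. Convergence: proof of Theorem 1

**Step 1: a summability estimate.** By (M1), $m_n\le1+f(1)$. Also, for $y\ge1$,
$$m_n\le y\int(x\wedge1)\,\mu_{n,j}(dx)+yf(y).$$
Since $f$ is monotone and integrable, $yf(y)\to0$. Hence
$$\liminf_n\int(x\wedge1)\,\mu_{n,j}(dx)>0\quad\text{a.s.}\tag{2}$$

Fix $j$, and write $y_n=Y_{n,j}$ and $a_n=y_{n+1}-y_n$. For each integer $k\ge0$, the sum of $a_n\wedge1$ over those $n$ with $y_n-y_0\in[k,k+1)$ is at most $2$. Therefore
$$\sum_n(a_n\wedge1)f(y_n)\le2\sum_{k\ge0}f(y_0+k)<\infty.$$
The bound is nonrandom, so $\sum_nf(y_n)E_n(a_n\wedge1)$ has finite expectation. By (2),
$$\sum_nI_{n,j}Z_{n,j}f(y_n)<\infty\quad\text{a.s.}\tag{3}$$

**Step 2: logarithms.** Let $\ell_n=\log(1+a_n/y_n)$. For $u\ge0$, both $u-\log(1+u)$ and $\log^2(1+u)$ lie in $[0,u\wedge u^2]$. Since $E_n(a_n/y_n)=I_{n,j}m_n/S_n$, both $|E_n\ell_n-I_{n,j}m_n/S_n|$ and $E_n\ell_n^2$ are bounded by the $n$th term of (3). In particular, $\sum_n(\ell_n-E_n\ell_n)$ converges a.s. Thus
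$$\log Y_{n,j}=T_n-K_{n,j}+W_{n,j},\tag{4}$$
where
$$T_n=\sum_{k<n}\frac{m_k}{S_k},\qquad K_{n,j}=\sum_{k<n}(1-I_{k,j})\frac{m_k}{S_k},$$
and $W_{n,j}$ converges a.s. to a finite limit $W_{\infty,j}$. The rest of the proof is pathwise.

Some colour is unblocked at each time, so $\sum_j\log Y_{n,j}\ge T_n-O(1)$. If $S_n$ were bounded, then $T_n\to\infty$, which contradicts this inequality. So $S_n\to\infty$, and then (4) gives $T_n\to\infty$.

**Step 3: the $K_{n,j}$ are bounded.** Put $\theta=\log\sum_jU_j>0$ and $w_{n,j}=W_{\infty,j}-\log U_j-K_{n,j}$. By (4),
$$w_{n,j}-w_{n,l}=\log\frac{Z_{n,j}}{U_j}-\log\frac{Z_{n,l}}{U_l}+o(1).$$
A blocked colour $j$ has $Z_{n,j}/U_j\ge1$, whereas some colour $l$ has $Z_{n,l}/U_l\le e^{-\theta}$. So, for large $n$, every blocked $j$ satisfies
$$w_{n+1,j}=w_{n,j}-\frac{m_n}{S_n}\ge\min_lw_{n,l}+\frac\theta2-\frac{m_n}{S_n}\ge\min_lw_{n,l}.$$
For unblocked $j$ we have $w_{n+1,j}=w_{n,j}$. Hence $\min_lw_{n,l}$ is eventually constant, and each nondecreasing sequence $K_{n,j}$ is bounded.

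By (4), each $e^{-T_n}Y_{n,j}$ now has a finite positive limit. So $Z_n\to Z_\infty$, with all coordinates positive. If $Z_{\infty,j}>U_j$, then colour $j$ is eventually always blocked. Then $Y_{n,j}$ is bounded and $Z_{\infty,j}=0$, a contradiction. ∎

Since $\sum_jK_{n,j}$ is bounded and $T_n\to\infty$, we have also shown that
$$\text{a.s. there are infinitely many free times.}\tag{5}$$

## 4. The limit avoids the barriers: proof of Theorem 2

Assume (M2), and put
$$\Delta_{n+1}=\frac{A_{n+1}(X_{n+1}-Z_n)}{S_n}.$$
Equality of the means gives $E_n\Delta_{n+1}=0$. Also $E_n|\Delta_{n+1}|^2\le2\kappa/S_n^2$. If the drawn colour is unblocked, then
$$Z_{n+1}-Z_n=\frac{A_{n+1}(X_{n+1}-Z_n)}{S_n+A_{n+1}},\qquad|Z_{n+1}-Z_n-\Delta_{n+1}|\le\frac{2A_{n+1}^2}{S_n^2}.\tag{6}$$
The strong law for martingales with bounded conditional variances gives
$$S_n=\sum_{k<n}m_k\sum_jI_{k,j}Z_{k,j}+o(n)\quad\text{a.s.}\tag{7}$$
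By Theorem 1, it follows that $0<\liminf S_n/n\le\limsup S_n/n<\infty$ a.s.

As in [11] and [5], we exclude a limit value by showing that the remaining noise misses it with probability bounded away from zero. We apply this to the total proportion of a set of colours, chosen so that the barriers can only push it down.

**Lemma 7.** *Let $F$ be a nonempty proper set of colours, and $\zeta_n=\sum_{j\in F}Z_{n,j}$. Let $\Omega_F$ be the event that each colour outside $F$ is blocked only finitely often. Then*
$$\liminf_nP_n(\zeta_\infty<\zeta_n)>0\quad\text{a.s. on }\Omega_F.$$

*Proof.* For an integer $r\ge1$, let $\tau$ be the first $k\ge r$ at which one of the following fails:
$$\text{no colour outside $F$ is blocked},\qquad k/r\le S_k\le rk,\qquad m_k\zeta_k(1-\zeta_k)\ge1/r.$$
As $r$ varies, the events $\{\tau=\infty\}$ cover $\Omega_F$ up to a null set. Fix $r$.

For $k\ge r$ put $\xi_{k+1}=\mathbf 1\{k<\tau\}\sum_{j\in F}\Delta_{k+1,j}$. These are martingale differences, with $E_k\xi_{k+1}^2\le C/k^2$ and
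$$E_k|\xi_{k+1}|=\mathbf 1\{k<\tau\}\frac{2m_k\zeta_k(1-\zeta_k)}{S_k}\ge\frac ck\,\mathbf 1\{k<\tau\}.$$
For $r\le k<\tau$,
$$\zeta_{k+1}-\zeta_k\le\xi_{k+1}+CA_{k+1}^2/k^2.\tag{8}$$
If the drawn colour is unblocked, this follows from (6). If it is blocked, it belongs to $F$, so the left side is $0$ and $\xi_{k+1}\ge0$.

For $n\ge r$ let $M=\sqrt n\sum_{k\ge n}\xi_{k+1}$. Then $E_nM=0$ and $E_nM^2\le C$. By Cauchy–Schwarz,
$$E_n\Big(n\sum_{k\ge n}\xi_{k+1}^2\Big)^{1/2}\ge E_n\sum_{k=n}^{2n-1}|\xi_{k+1}|\ge c\,P_n(\tau=\infty).$$
Work on the event $\{P_n(\tau=\infty)\ge1/2\}$. There, (F2) and Jensen's inequality give
$$c\le E_n|M|^{3/2}\le(E_n|M|)^{1/2}(E_nM^2)^{1/2}.$$
Hence $E_nM^-=\frac12E_n|M|\ge2a$ for a constant $a>0$. Since $E_nM^-\le a+\{E_nM^2\,P_n(M<-a)\}^{1/2}$, we get $P_n(M<-a)\ge c$.

Finally, $E_n\big(\sqrt n\sum_{k\ge n}A_{k+1}^2/k^2\big)\le Cn^{-1/2}$. Summing (8) and using Markov's inequality,
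$$P_n(\zeta_\infty<\zeta_n)\ge c-Cn^{-1/2}-P_n(\tau<\infty).$$
By (F1), $P_n(\tau<\infty)\to0$ a.s. on $\{\tau=\infty\}$. ∎

*Proof of Theorem 2.* The set $\{j:Z_{\infty,j}=U_j\}$ cannot contain every colour, because $\sum_jU_j>1$. Fix a nonempty proper $F$, and let $E_F$ be the event that this set equals $F$. Then $E_F\subset\Omega_F$ a.s.

On $E_F$ we have $\zeta_\infty=\sum_{j\in F}U_j$, while at a free time $\zeta_n<\sum_{j\in F}U_j$. So at every free time,
$$P_n(E_F)\le1-P_n(\zeta_\infty<\zeta_n).$$
By (5) and Lemma 7, $\liminf_nP_n(E_F)<1$ a.s. on $E_F$. But $P_n(E_F)\to1$ a.s. on $E_F$. Thus $P(E_F)=0$, which proves $Z_{\infty,j}<U_j$ for all $j$.

Now every $\Omega_F$ has probability one. For any number $z$,
$$P_n(Z_{\infty,j}=z)\le1-\min\{P_n(Z_{\infty,j}<Z_{n,j}),\ P_n(Z_{\infty,j}>Z_{n,j})\}.$$
Lemma 7, applied to $\{j\}$ and to its complement, shows that the upper limit of the right side is a.s. less than $1$. By (F1), $P(Z_{\infty,j}=z)=0$. ∎

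## 5. Proof of Theorem 3

By Theorem 2, a.s. (6) holds for all large $n$, and (7) gives $S_n/n\to m$. Also
$$\sum_{k\ge1}k^{-3/2}A_{k+1}^2<\infty\quad\text{a.s.},\tag{9}$$
because this series has finite expectation.

**The conditional limit.** Fix $t\in\mathbb R^d$ and an integer $r\ge1$. Put
$$\xi_{k+1}=\mathbf 1\{S_k\ge k/r\}\,t\cdot\Delta_{k+1},\qquad v_k=k^2E_k\xi_{k+1}^2.$$
Then $|\xi_{k+1}|\le CA_{k+1}/k$ and $v_k\le C$. Almost surely on $\Omega_r=\{m>1/r\}$, we have $v_k\to v:=t^{\mathsf T}\Sigma(Z_\infty)t$ and, by (6) and (9),
$$t\cdot D_n+\sqrt n\sum_{k\ge n}\xi_{k+1}\to0.\tag{10}$$

For $n\le l\le\infty$ define
$$\Phi_{n,l}=\exp\sum_{n\le k<l}\Big(i\sqrt n\,\xi_{k+1}+\frac{nv_k}{2k^2}\Big).$$
These variables are uniformly bounded. The inequality $|e^{ix}-1-ix+x^2/2|\le x^2\wedge|x|^3$ and (M3) give, for every $a\ge1$,
$$|E_l\Phi_{n,l+1}-\Phi_{n,l}|\le C\,\frac n{l^2}\Big(\eta(a)+\frac a{\sqrt n}\Big).$$
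Summing over $l\ge n$ with $a=n^{1/4}$, we get $E_n\Phi_{n,\infty}\to1$ a.s.

By (10), the bounded variables $\chi_n=e^{-it\cdot D_n}-e^{-v_n/2}\Phi_{n,\infty}$ tend to $0$ on $\Omega_r$. By (F1),
$$E_n|\chi_n|\le E_n(|\chi_n|\mathbf 1_{\Omega_r})+CP_n(\Omega_r^c)\to0\quad\text{a.s. on }\Omega_r.$$
As $r$ is arbitrary, $E_ne^{-it\cdot D_n}\to e^{-v/2}$ a.s. By Fubini's theorem, a.s. this holds for Lebesgue-almost every $t$. That suffices in Lévy's continuity theorem, and the first assertion follows.

**The joint limit.** We have the identity
$$\sqrt n\,C_n=\sum_{k<n}\big\{X_{k+1}-Z_k-(k+1)(Z_{k+1}-Z_k)\big\}.$$
By (6), (9) and Kronecker's lemma, $C_n=n^{-1/2}\sum_{k<n}\varepsilon_{k+1}+o(1)$ a.s., where
$$\varepsilon_{k+1}=\Big(1-\frac{(k+1)A_{k+1}}{S_k}\Big)(X_{k+1}-Z_k).$$
These are square-integrable martingale differences, and $E_k\varepsilon_{k+1}\varepsilon_{k+1}^{\mathsf T}\to\Gamma(Z_\infty)$ a.s. The Lindeberg condition follows from (M3), since $\sup_k(k+1)/S_k<\infty$ a.s. By (F3), $C_n\to\mathcal N(0,\Gamma(Z_\infty))$ stably.

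For $G\in\mathcal G_l$ and $n\ge l$, it follows that
$$E\big[\mathbf 1_Ge^{is\cdot C_n+it\cdot D_n}\big]=E\big[\mathbf 1_Ge^{is\cdot C_n}E_ne^{it\cdot D_n}\big]\to E\big[\mathbf 1_Ge^{-s^{\mathsf T}\Gamma(Z_\infty)s/2-t^{\mathsf T}\Sigma(Z_\infty)t/2}\big].$$
This extends to any event $G$ by approximating $P(G\mid\mathcal G_\infty)$ in $L^1$, because all the other variables are $\mathcal G_\infty$-measurable. ∎

## 6. A comparison principle in total variation

In this section we assume that (M2) holds and that the $m_n$ are nonrandom. Let $r$ be an integer so large that $1/r\le m_k\le r$ for all $k\ge r$. Call time $n$ *$r$-good* if
$$n/r\le S_n\le rn\qquad\text{and}\qquad1/r\le Z_{n,j}\le U_j-1/r\ \text{ for all }j.$$
Good times are free. By Theorems 1 and 2 and (7),
$$\text{a.s. there is such an $r$ for which all large times are $r$-good.}\tag{11}$$

Given $n\ge r$, let $\tau$ be the first $k\ge n$ that is not $2r$-good. For $k\ge n$ put $\widehat S_k=S_n+\sum_{l=n}^{k-1}m_l$. If $n$ is $r$-good, then $k/r\le\widehat S_k\le rk$.

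**Lemma 8.** *On the event that $n$ is $r$-good, for all $k\ge n$,*
$$P_n(\tau<\infty)\le\frac Cn,\qquad E_n|Z_{k\wedge\tau}-Z_n|\le\frac C{\sqrt n},\qquad E_n(S_{k\wedge\tau}-\widehat S_{k\wedge\tau})^2\le Ck.$$

*Proof.* Write $Z_{k\wedge\tau}-Z_n=M_k+\rho_k$, where $M_k=\sum_{n\le l<k\wedge\tau}\Delta_{l+1}$. Doob's inequality and (6) give
$$E_n\sup_k|M_k|^2\le C/n,\qquad E_n\sup_k|\rho_k|\le C/n.\tag{12}$$
The process $N_k=S_{k\wedge\tau}-\widehat S_{k\wedge\tau}$ is a martingale with $E_nN_k^2\le\kappa k$. This proves the last two bounds.

Doob's inequality on the blocks $[2^in,2^{i+1}n]$ gives $E_n\sup_{k\ge n}N_k^2/k^2\le C/n$. If $\tau<\infty$, then either $|M_\tau|+|\rho_\tau|>1/(2r)$ or $|N_\tau|/\tau>1/(2r)$. Markov's inequality gives the first bound. ∎

**Lemma 9.** *Let $r\le n=n_0<n_1<\cdots$ be nonrandom. Let $\gamma_i$ be $\mathcal G_{n_i}$-measurable signed measures on $\mathbb R^d$ with $\|\gamma_i\|\le C$, and let $\beta_i\ge0$ be constants. Suppose that for each $h\in C_c(\mathbb R^d)$ with $|h|\le1$:*

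1. *$\gamma_i(h)\to h(Z_\infty)$ a.s.;*
2. *$|E_{n_i}\gamma_{i+1}(h)-\gamma_i(h)|\le\beta_i$ on the event that $n_i$ is $2r$-good.*

*Then $\|\nu_n-\gamma_0\|\le\sum_i\beta_i+C/n$ on the event that $n$ is $r$-good.*

*Proof.* Let $\iota$ be the first $i$ such that $n_i$ is not $2r$-good. Telescoping gives
$$|E_n\gamma_{i\wedge\iota}(h)-\gamma_0(h)|\le\sum_l\beta_l.$$
As $i\to\infty$, $\gamma_{i\wedge\iota}(h)$ converges boundedly, and the limit is $h(Z_\infty)$ on $\{\tau=\infty\}$. Hence
$$|\nu_n(h)-\gamma_0(h)|\le\sum_l\beta_l+CP_n(\tau<\infty).$$
Apply Lemma 8, and take the supremum over a countable uniformly dense family of such $h$. ∎

## 7. Densities: proof of Theorem 4

We freeze the urn at a late time and estimate one frequency band at a time. This adapts an idea used for stochastic differential equations by Fournier and Printems [9] and by Debussche and Romito [8].

Fix a real even Schwartz function $\phi$ on $H$ whose Fourier transform equals $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. Put
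$$\phi_\lambda(x)=\lambda^{d-1}\phi(\lambda x),\qquad\psi_\lambda=\phi_{2\lambda}-\phi_\lambda.$$
The Fourier transform of $\psi_\lambda$ is supported in $\{\lambda\le|t|\le4\lambda\}$. Constants below do not depend on $\lambda$.

**Lemma 10.** *Assume (M2) and nonrandom laws. If $n\ge r$ is $r$-good and $\lambda\ge\sqrt n$, then*
$$\|\nu_n*\psi_\lambda\|\le C\big(\lambda n^{-3/4}+n\lambda^{-2}\big).$$

*Proof.* The left side is at most $\|\psi_1\|$. So we may assume that $n$ is large and $\lambda\le n^{3/4}$.

Since the laws are nonrandom, the future given $\mathcal G_n$ is distributed as the urn started at time $n$ from the given composition and barriers. We treat these data as fixed and write $z=Z_n$.

**Step 1: freezing.** We construct the urn together with a frozen copy. At step $k\ge n$, given the past of both, choose colours $X_{k+1}$ and $X^*_{k+1}$ with laws $Z_k$ and $z$ by a maximal coupling. They differ with probability at most $C|Z_k-z|$. Independently, sample one value from each $\mu_{k,j}$. Let $A_{k+1}$ and $A^*_{k+1}$ be the values belonging to the two chosen colours. Put
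$$\Delta^*_{k+1}=\frac{A^*_{k+1}(X^*_{k+1}-z)}{\widehat S_k},\qquad\Xi=\sum_{k\ge n}\Delta^*_{k+1}.$$
The $\Delta^*_{k+1}$ are independent and centred, and $E|\Xi|^2\le C/n$.

The variables $\Delta_{k+1}-\Delta^*_{k+1}$ are martingale differences. Separating the cases of equal and unequal colours, on $\{k<\tau\}$ we have
$$E_k|\Delta_{k+1}-\Delta^*_{k+1}|^2\le\frac C{k^2}\Big(|Z_k-z|+\frac{(S_k-\widehat S_k)^2}{k^2}\Big).$$
By Lemma 8 and orthogonality,
$$E\Big|\sum_{n\le k<\tau}(\Delta_{k+1}-\Delta^*_{k+1})\Big|^2\le Cn^{-3/2}.$$
With (12), this gives $E(|Z_\infty-z-\Xi|;\,\tau=\infty)\le Cn^{-3/4}$. Also $P(\tau<\infty)\le C/n$.

Let $g(x)=E\psi_\lambda(x-\Xi)$. Since $\|\psi_\lambda(\cdot-y)-\psi_\lambda\|\le C\min\{1,\lambda|y|\}$, we conclude that
$$\|\nu_n*\psi_\lambda\|\le\|g\|+C\lambda n^{-3/4}.\tag{13}$$

**Step 2: the characteristic function of $\Xi$.** Let $a_1=1/(4r)$ and $a_2=4r\kappa$. From $m_k\ge1/r$ and (M2) we get $\int_{[a_1,a_2]}x\,\mu_{k,j}(dx)\ge1/(2r)$. Hence $\mu_{k,j}[a_1,a_2]\ge c$.

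Let $t\in H$ with $\lambda\le|t|\le4\lambda$. Let $t_j$ and $t_l$ be its largest and smallest coordinates. Then $c\lambda\le t_j-t_l\le C\lambda$ and $t_l\le t\cdot z\le t_j$.

For $n\le k<2n$, take two independent copies $\Delta',\Delta''$ of $\Delta^*_{k+1}$. With probability at least $c$, their colours are $j$ and $l$ respectively and both reinforcements lie in $[a_1,a_2]$. On this event,
$$\frac{c\lambda}n\le\frac{a_1(t_j-t_l)}{\widehat S_k}\le t\cdot(\Delta'-\Delta'')\le\frac{a_2(t_j-t_l)}{\widehat S_k}\le1,$$
where the last inequality uses $\lambda\le n^{3/4}$ and $n$ large. Therefore
$$1-|Ee^{it\cdot\Delta^*_{k+1}}|^2=E\big[1-\cos\big(t\cdot(\Delta'-\Delta'')\big)\big]\ge c\lambda^2/n^2.$$
Put $b=\lambda/\sqrt n\ge1$. Multiplying over $n\le k<2n$ gives $|Ee^{it\cdot\Xi}|\le e^{-cb^2}$.

**Step 3: the $L^1$ bound.** Fourier inversion gives $\sup|g|\le C\lambda^{d-1}e^{-cb^2}$. Split the integral of $|g|$ at $|x|=2b/\sqrt n$. Then
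$$\|g\|\le Cb^{2(d-1)}e^{-cb^2}+\|\psi_1\|\,P(|\Xi|>b/\sqrt n)+\int_{|y|>b^2}|\psi_1(y)|\,dy\le Cb^{-2}.$$
Together with (13), this proves the lemma. ∎

*Proof of Theorem 4.* Fix integers $a\ge1$ and $n\ge2r$. We apply Lemma 9 with
$$n_i=3^in,\qquad\lambda_i=2^ia\sqrt n,\qquad\gamma_i=\nu_{n_i}*\phi_{\lambda_i}.$$
Condition 1 holds because $h*\phi_\lambda\to h$ uniformly and $\nu_k(h)\to h(Z_\infty)$ a.s. By the tower property,
$$E_{n_i}\gamma_{i+1}(h)-\gamma_i(h)=(\nu_{n_i}*\psi_{\lambda_i})(h).$$
So Lemma 10, with $2r$ in place of $r$, gives condition 2 with
$$\beta_i=C\big\{an^{-1/4}(2/3^{3/4})^i+a^{-2}(3/4)^i\big\}.$$
Since $3^{3/4}>2$, these are summable. Thus, when $n$ is $r$-good,
$$\|\nu_n-\nu_n*\phi_{a\sqrt n}\|\le C(an^{-1/4}+a^{-2}),\tag{14}$$
with $C$ independent of $a$ and $n$.

(a) Let $\operatorname{sing}(\nu)$ be the mass of the singular part of a probability measure $\nu$ on the hyperplane $\sum_j x_j=1$. The measure $\nu_n*\phi_{a\sqrt n}$ is absolutely continuous. By (11) and (14), letting first $n$ and then $a$ tend to infinity, $\operatorname{sing}(\nu_n)\to0$ a.s.

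We have
$$\operatorname{sing}(\nu)=\lim_{\epsilon\downarrow0}\sup\{\nu(O):\operatorname{Leb}(O)<\epsilon\},$$
where $O$ ranges over finite unions of sets from a countable open base. For $l\le n$ we also have $\nu_l(O)=E_l\nu_n(O)$. Hence, by dominated convergence,
$$\operatorname{sing}(\nu_l)\le E_l\operatorname{sing}(\nu_n)\to0\qquad(n\to\infty).$$

(b) Fix a sample point at which (11), the estimates (14) and the weak convergence in Theorem 3 hold. Let $\tilde\nu_n=P_n(D_n\in\cdot)$ and $\gamma=\mathcal N(0,\Sigma(Z_\infty))$. Rescaling (14),
$$\limsup_n\|\tilde\nu_n-\tilde\nu_n*\phi_a\|\le Ca^{-2}.$$
Weak convergence implies $\|\tilde\nu_n*\phi_a-\gamma*\phi_a\|\to0$, by Skorokhod's representation and the continuity of translation in $L^1$. Thus
$$\limsup_n\|\tilde\nu_n-\gamma\|\le Ca^{-2}+\|\gamma*\phi_a-\gamma\|.$$
By (1), $\gamma$ has a density on $H$. So the right side tends to $0$ as $a\to\infty$. ∎

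## 8. The rate: proof of Theorem 5

We use a form of Lindeberg's replacement method. Put $V_n=m\Sigma(Z_n)/S_n$ and $G_n=\mathcal N(Z_n,V_n)$. Almost surely $G_n\to\delta_{Z_\infty}$ weakly. By (11) and Lemma 9, with $n_i=n+i$ and $\gamma_i=G_{n+i}$, it suffices to prove that
$$|E_nG_{n+1}(h)-G_n(h)|\le Cn^{-1-\alpha/2}\qquad(|h|\le1)\tag{15}$$
whenever $n$ is large and $2r$-good.

Write
$$A=A_{n+1},\qquad u=\sqrt n(Z_{n+1}-Z_n),\qquad V=nV_n,\qquad W=n(V_{n+1}-V_n).$$
By (1), the eigenvalues of $V$ on $H$ lie in $[c,C]$. Let $\varphi_{u,V}$ be the density of $\mathcal N(u,V)$ on $H$. The map $x\mapsto\sqrt n(x-Z_n)$ sends $G_n$ and $G_{n+1}$ to the densities $\varphi:=\varphi_{0,V}$ and $\varphi_{u,V+W}$.

The function $\Sigma$ is a polynomial; let $\Sigma'$ be its derivative. The linear parts of $u$ and $W$ are
$$u_0=\sqrt n\,\Delta_{n+1},\qquad W_0=\frac{nm}{S_n}\Sigma'(Z_n)[\Delta_{n+1}]-\frac{nmA}{S_n^2}\Sigma(Z_n).$$
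They satisfy the exact identities
$$E_nu_0=0,\qquad E_nu_0u_0^{\mathsf T}=\frac{nm^2}{S_n^2}\Sigma(Z_n)=-E_nW_0.\tag{16}$$
We always have $|u_0|\le CA/\sqrt n$ and $|W_0|\le CA/n$. On $\{A\le\sqrt n\}$, (6) and $S_{n+1}=S_n+A$ give
$$|u-u_0|\le CA^2n^{-3/2},\qquad|W-W_0|\le CA^2n^{-2}.$$

Define
$$\mathcal R=\varphi_{u,V+W}-\varphi+u_0\cdot\nabla\varphi-\tfrac12\operatorname{tr}\big[(u_0u_0^{\mathsf T}+W_0)\nabla^2\varphi\big].$$
The derivative of $\varphi_{u,V}$ with respect to $V$ in direction $W$ is $\frac12\operatorname{tr}[W\nabla^2\varphi_{u,V}]$. Spatial derivatives of $\varphi_{u,V}$ up to order four have uniformly bounded $L^1$ norms while the eigenvalues of $V$ stay in a compact subset of $(0,\infty)$. Hence, for small $|W|$, Taylor's formula gives
$$\Big\|\varphi_{u,V+W}-\varphi+u\cdot\nabla\varphi-\tfrac12\operatorname{tr}\big[(uu^{\mathsf T}+W)\nabla^2\varphi\big]\Big\|\le C\big(|u|^3+|u||W|+|W|^2\big).$$

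On $\{A\le\sqrt n\}$ we have $|W|\le Cn^{-1/2}$, and so $\|\mathcal R\|\le C(A^2+A^3)n^{-3/2}$. On $\{A>\sqrt n\}$, bounding each term of $\mathcal R$ separately gives $\|\mathcal R\|\le CA^2/n$. In both cases,
$$\|\mathcal R\|\le C\big\{A^2n^{-3/2}+(A/\sqrt n)^{2+\alpha}\big\}.$$
By (16), the left side of (15) is at most $E_n\|\mathcal R\|\le Cn^{-1-\alpha/2}$. ∎

## 9. Sharpness: proof of Theorem 6

Let $N$ be large, $Y_0=(N,3N)$, $t_n=n+N$ and $\zeta_n=Z_{n,1}$. At time $n$, a nonrandom colour $j(n)$ has reinforcement law
$$(1-\pi_n)\,\delta_{1-\epsilon_n}+\pi_n\,\delta_{1-\epsilon_n+\epsilon_n/\pi_n},$$
and the other colour has law $\delta_1$. Both means equal $1$. We will choose $\epsilon_n,\pi_n\in(0,1/2]$ with $\sum\pi_n<\infty$.

Sample all these reinforcements independently, whether or not they are used. With positive probability the larger value never occurs. Let $Q$ be the conditional law given this event. Under $Q$, the urn has deterministic reinforcements $1-\epsilon_n$ and $1$. For $N\ge5$ it satisfies $S_n\le4t_n$ and $1/5\le\zeta_n\le4/5$.

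Let $b_n=E^Q_n(\zeta_{n+1}-\zeta_n)$. If $j(n)=1$ and $\zeta_n>1/4$, then colour 2 is unblocked, so
$$b_n\le\zeta_n(1-\zeta_n)\Big(\frac{1-\epsilon_n}{S_n+1-\epsilon_n}-\frac1{S_n+1}\Big)\le-\frac{c_0\epsilon_n}{t_n},\tag{17}$$
where $c_0>0$ is absolute. Symmetrically, $b_n\ge c_0\epsilon_n/t_n$ if $j(n)=2$ and $\zeta_n<3/4$.

Under $Q$, the increments of $S_n$ lie in $[0,1]$ and have conditional mean at least $1/10$. Azuma's inequality gives $Q(S_n<t_n/20)\le e^{-ct_n}$. The martingale differences
$$\xi_{k+1}=(\zeta_{k+1}-\zeta_k-b_k)\,\mathbf 1\{S_k\ge t_k/20\}$$
are bounded by $40/t_k$. For fixed $\theta\in(0,1/2)$, Azuma's inequality also gives
$$Q\Big(\Big|\sum_{k\ge n}\xi_{k+1}\Big|>t_n^{-\theta}\Big)\le2\exp(-ct_n^{1-2\theta}).$$
These constants do not depend on $N$. So, for large $N$, the following event has positive $Q$-probability:
$$\mathcal E=\Big\{S_n\ge t_n/20\ \text{ and }\ \Big|\sum_{k\ge n}\xi_{k+1}\Big|\le t_n^{-\theta}\ \text{ for all }n\Big\}.$$

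**(a)** Choose $1-1/p<\beta<\theta<1/2$. Let $j(n)\equiv1$, $\epsilon_n=t_n^{-\beta}$ and $\pi_n=\epsilon_n^{p/(p-1)}$. Then $\sum\pi_n<\infty$, and the $p$th moments are bounded because $\pi_n(\epsilon_n/\pi_n)^p=1$. By Theorem 1, $\zeta_n\to\zeta_\infty\ge1/4$ a.s. under $P$, and hence under $Q$.

Recall that $\zeta_0=1/4$. Suppose that on $\mathcal E$ there is a last time $n-1$ with $\zeta_{n-1}\le1/4$. Then (17) gives
$$\zeta_\infty\le\frac14+\frac{40}{t_n}+t_n^{-\theta}-c_0\sum_{k\ge n}t_k^{-1-\beta}.$$
Since $\beta<\theta$, the right side is less than $1/4$ for every $n$ once $N$ is large. This is a contradiction. So, a.s. on $\mathcal E$, we have $\zeta_n\le1/4$ infinitely often. Therefore $\zeta_\infty=1/4$, that is, $Z_{\infty,2}=3/4$.

**(b)** Let $\epsilon_n=1/\log t_n$ and $\pi_n=t_n^{-2}$. The $x\log(1+x)$ moments are at most $1+(\pi_n+\epsilon_n)\log(2+t_n^2)$, which is bounded.

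Since $\sum\epsilon_n/t_n=\infty$, we can divide time into consecutive finite blocks on each of which $c_0\sum\epsilon_n/t_n>3$. Let $j(n)$ equal $1$ and $2$ on alternate blocks.

On $\mathcal E$, the sum of the $\xi_{k+1}$ over a block has absolute value at most $2$. If $\zeta_n>1/4$ throughout a block with $j(n)=1$, then by (17) $\zeta_n$ would fall by more than $1$, which is impossible. So $\zeta_n\le1/4$ somewhere in each such block. Likewise $\zeta_n\ge3/4$ somewhere in each block with $j(n)=2$. Thus $Z_n$ does not converge on $\mathcal E$. ∎
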